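# Identifying Reallocation Effects in Mover Designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regressions with individual and treatment fixed effects are the standard tool for comparing firms, places, and providers. With three or more treatments and heterogeneous effects, their coefficients need not be averages of the corresponding individual effects. I show that they nevertheless identify a causal parameter: the change in the population's total outcome when one slot is transferred between treatments, counting every move that the transfer sets off. The equality is exact in steady-state logit models of sorting, job search, and forward-looking migration, with unrestricted heterogeneity in effects and in their relation to preferences. For reforms of any size I derive an error bound that does not depend on the mobility network and that no other use of the data can improve. Logit choice is necessary for exact identification in two-period random utility models. When moves are rare, the interpretation holds approximately without a steady state and for broad classes of shock distributions.

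## 1 Introduction

Much of what economists know about firms and places comes from people who move between them. Following Abowd et al. (1999), researchers regress an outcome on individual effects and treatment indicators, and read the coefficients as the causal contributions of employers (Card et al., 2013) or regions (Finkelstein et al., 2016). A main reason to want these numbers is to learn what would happen if some treatments grew and others shrank.

Hull (2018) showed that the usual reading is fragile. With more than two treatments, a mover regression adds up the effects of different moves made by different people, and the sum need not be an average treatment effect. Later work has reinforced this conclusion (Kline, 2024; see also Goldsmith-Pinkham et al., 2024). Huang et al. (2026) characterize when the coefficients measure effects on a randomly drawn worker, and reject the implied restrictions in Italian data. The available remedies change the estimator and restrict effect heterogeneity (Hull, 2018; Bonhomme et al., 2019; Huang et al., 2026) or the sign of selection (Kwon and Pecenco, 2026). This leaves open whether the regression has any causal content when effects are heterogeneous and people sort on them.

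This paper shows that it does. Suppose treatment $k$ gains a slot, treatment $j$ loses one, and prices adjust so that all other treatments keep their size. A chain of moves follows. Under the conditions below, its total effect on outcomes is $\beta_k-\beta_j$, the difference in mover regression coefficients. Equivalently, small changes in the prices of treatments satisfy

$$\text{change in mean outcome}=\sum_j\beta_j\times\text{change in the share of treatment }j. \tag{1}$$

Match effects drop out of (1), however large they are. This is not an envelope theorem, since individuals need not maximize the outcome.

I first prove (1) in a class of steady-state logit models with arbitrary unobserved heterogeneity, together with a minimax error bound for reforms of any size. Regressions on longer differences identify cumulative effects, and jointly they determine the effects of permanent and anticipated reforms. I then show that logit choice is necessary for exact identification from two periods, by any method. Finally, I show that (1) remains approximately true when moves are rare. This last result has three versions, which between them allow nonstationarity, outcome persistence, mobility driven by outcome shocks, and non-logit choice.

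The closest earlier work is Bengtsson and Engström (2026), who build on Carneiro et al. (2010) and Kline and Walters (2016). They show that multi-treatment 2SLS identifies the effect of an added slot, *assuming* instruments that shift the same margins as the policy. I take the target parameter and its vacancy-chain interpretation from them. A mover design has no instruments, and the contribution here is to establish when self-selected moves can replace them. For a binary treatment with observed confounders, Zhou and Opacic (2022) relate overlap-weighted effects to the odds-shifting interventions of Kennedy (2019); Agniel et al. (2026) study vector versions of such interventions. Here the confounders are unobserved.

Several other ideas are borrowed. Borusyak et al. (2022) and Oh and Seo (2023) use gross flows as sufficient statistics for the response of population or employment to shocks. Proposition 2(b) carries the multi-horizon logic of Oh and Seo over to heterogeneous potential outcomes. Inferring responses from spontaneous fluctuations is the fluctuation-dissipation principle of physics (Kubo, 1966), and Assumption SS below is the structure that Liu et al. (1994) use to study Gibbs samplers. Solon (1988) is an early analysis of selection among movers in opposite directions. To my knowledge, the identification of slot effects by mover regressions is new.

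Section 2 defines the parameter and gives the exact results. Section 3 examines the role of their assumptions, and Section 4 concludes. Proofs are in the appendix.

## 2 Reinterpreting Mover Regressions

Individual $i$ has outcome $Y_{it}$ and treatment $J_{it}\in\{0,\dots,J-1\}$ in periods $t=0,\dots,T-1$. Let $D_{it}\in\mathbb R^J$ be the vector of treatment indicators. The population *mover regression* is

$$Y_{it}=\alpha_i+\tau_t+\beta'D_{it}+\text{residual},\qquad \beta_0=0. \tag{2}$$

Write $\Delta_hV_i=V_{ih}-V_{i0}$ and $\Delta=\Delta_1$. With two periods, $\beta$ minimizes $Var(\Delta Y_i-b'\Delta D_i)$. Let $M_i=\mathbf 1[J_{i1}\ne J_{i0}]$ and $\bar m=E[M_i]$. Throughout, outcomes are square integrable and the graph linking treatments that exchange movers is connected.

A *policy* is a vector $a\in\mathbb R^J$ that changes the attractiveness of each treatment without changing potential outcomes. It may represent subsidies, or the prices that clear the market after a change in capacities. Unless stated otherwise, it is unanticipated and applies in period 1 only. Let $\bar Y_t(a)$ be the resulting mean outcome and $s_t(a)$ the vector of treatment shares.

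The *slot effects* are the vector $\theta$, with $\theta_0=0$, that solves

$$\frac{\partial \bar Y_1}{\partial a_k}(0)=\sum_j\theta_j\frac{\partial s_{1j}}{\partial a_k}(0)\quad\text{for all }k. \tag{3}$$

In every model below, $\partial s_1/\partial a$ is the Laplacian of a connected weighted graph. Hence $\theta$ is unique, and any direction of change in shares can be produced by some policy. In particular, $\theta_k-\theta_j$ is the effect on the total outcome, per slot, of transferring slots from $j$ to $k$.

It will be convenient to denote the error from using coefficients $b$ in formula (1) by

$$G_t(a,b)=\bar Y_t(a)-\bar Y_t(0)-b'\big(s_t(a)-s_t(0)\big).$$

### 2.1 Two-Period Mover Regressions

Each individual has an unobserved state $X_{it}$, which determines her treatment $J_{it}=j(X_{it})$. Between states she faces an unobserved choice situation $Z_{it}$. Both take values in arbitrary standard Borel spaces.

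**Assumption PO** (*Proportional odds*): The sequence $X_{i0},Z_{i1},X_{i1},Z_{i2},\dots$ is Markov, with time-invariant kernels from $X$ to $Z$ and from $Z$ to $X$. Call the latter $\Pi(dx\mid z)$. Policy $a$ changes only the draw of $X_{i1}$, whose conditional law becomes proportional to $e^{a_{j(x)}}\Pi(dx\mid Z_{i1})$.

**Assumption SS** (*Symmetric steady state*): Absent the policy, $(X_{i0},Z_{i1})$ and $(X_{i1},Z_{i1})$ have the same distribution.

**Assumption SO** (*State-determined outcomes*): For some function $y$ and constants $\tau_t$, the mean of $Y_{it}$ given the whole sequence of states and choice situations is $y(X_{it})+\tau_t$, with or without the policy.

Assumption SO excludes outcome persistence, but leaves $y$ unrestricted. Assumption PO holds for subsidies under logit choice, when $a$ is measured in units of the taste shock. The conversion from money to these units must be common to individuals, but need not be known.

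Three standard models satisfy Assumptions PO and SS. In each, the state includes a permanent unobserved type of any dimension. All primitives may depend on the type, including the discount factor, and payoffs are bounded for each type. The choice-specific values $V$ include continuation values and may be related to $y$ in any way.

1. *Mixed logit with inertia.* With some probability the individual chooses anew from her consideration set, picking $j$ with probability proportional to $e^{V_j}$. Then $Z$ is her type. Otherwise she stays, and $Z$ is her state. The steady-state distribution within type is also proportional to $e^{V_j}$, so Assumption SS holds.

2. *On-the-job search.* A job $x$ consists of a firm and a match quality. With some probability the worker draws an offer from a distribution $F$, and makes a logit choice between it and her current job, as in the job-to-job moves of Sorkin (2018). Let $Z$ be her type and the unordered set of available jobs. The steady state is proportional to $e^{V(x)}F(dx)$. Given $Z$, each job is therefore the incumbent with exactly the probability that it is chosen.

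3. *Dynamic migration.* The individual moves from $j$ to $k$ with probability $e^{V_k-c_{jk}}/N_j$, where $N_j$ is a normalizing constant and moving costs satisfy $c_{jk}=c_{kj}$ (cf. Artuç et al., 2010). The steady state is proportional to $e^{V_j}N_j$, and makes flows symmetric within type. Let a period span two decisions, as when researchers compare the years before and after a move. The policy applies to the second decision, and $Z$ is the type and the intermediate location.

The main result follows. Let $e_i$ be the residual from regressing $\Delta Y_i$ on a constant and $\Delta D_i$, and let $R=\max_ja_j-\min_ja_j$.

**Proposition 1:** Suppose $T=2$ and Assumptions PO, SS, and SO hold.

(a) The mover regression identifies the slot effects: $\beta=\theta$. Moreover, for every policy $a$,

$$|G_1(a,\beta)|\le \sinh^2(R/2)\,E\big[|e_i|M_i\big]. \tag{4}$$

(b) Fix $R>0$. No prediction of $\bar Y_1(a)-\bar Y_1(0)$ based on the distribution of the two-period data, the policy, and the change in shares satisfies (4) in all such models with a constant smaller than $\sinh^2(R/2)$.

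Thus the constant-effects formula (1) is correct to first order under arbitrary effect heterogeneity. For larger reforms its error is bounded by an observable quantity that involves neither $J$ nor the connectivity of the network. A policy that doubles the odds of some set of treatments has $\sinh^2(R/2)=1/8$. Its error is at most one eighth of movers' mean absolute residual, times the mover share.

The intuition is clearest in the first model, without inertia. A type with choice probabilities $p$ moves from $j$ to $k$ with probability $p_jp_k$. A small subsidy to $k$ draws the same type away from $j$ at rate $p_jp_k$. Observed movers therefore have the same composition as the people a policy would move, and least squares combines their gains in the same way as market clearing does.

This changes the meaning of the chains in Hull's (2018) Proposition 2. Suppose type A considers only treatments 0 and 1, and has potential outcomes $(0,-1,1)$. Type B considers only treatments 1 and 2, and has potential outcomes $(0,2,1)$. Everyone's effect of treatment 2 relative to treatment 0 is $+1$, yet $\beta_2=-2$. Now transfer a slot from 0 to 2. A type B individual moves from 1 to 2 and loses one unit. A type A individual fills the vacancy at 1 and loses another. The regression gives the effect of this policy, while the average treatment effect has the opposite sign.

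The individual effects in (2) have a parallel meaning.

**Corollary to Proposition 1:** Let $\phi_i$ be a bounded, mean-zero function of a permanent component of the state. Reweight the population by $1+\epsilon\phi_i$ and apply policy $a$. At $(\epsilon,a)=0$,

$$d\bar Y_1=E[\phi_i\alpha_i]\,d\epsilon+\beta'ds_1 .$$

The two sets of fixed effects thus form the gradient of the aggregate outcome with respect to the composition of the population and the sizes of treatments.

### 2.2 Many-Period Mover Regressions

People who are induced to move may stay for years, and they may respond to future subsidies. Longer panels capture both responses. Let $\beta^{(h)}$ and $e_i^{(h)}$ be the coefficients and residual from regressing $\Delta_hY_i$ on a constant and $\Delta_hD_i$. Let $L_h=E[\Delta_hD_i\Delta_hD_i']$, so that terms involving $L_0$ vanish.

**Proposition 2:** Suppose Assumptions PO, SS, and SO hold.

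(a) For every $h\ge1$ and every policy $a$,

$$\Big|\sum_{t=1}^hG_t(a,\beta^{(h)})\Big|\le\sinh^2(R/2)\sqrt{h\,\bar m\,E[(e_i^{(h)})^2]}.$$

The coefficients of the $T$-period regression (2) satisfy

$$\sum_{t=1}^{T-1}(T-t)(T-t+1)\,G_t(a,\beta)=O(R^2).$$

(b) Consider models 1–3 with a common discount factor $\delta<1$. Set $d=1$ in models 1 and 2. In model 3 set $d=2$ and index time by decisions, with Assumption SO holding at each. Let a bounded path of subsidies $a=(a_1,a_2,\dots)$, $a_l\in\mathbb R^J$, be announced at the start of period 1. Then for every $t$ and $b$,

$$G_t(a,b)=\frac12\sum_{u=1}^t\sum_{l=u}^\infty\delta^{l-u}a_l'\Big[L_{n+d}(\beta^{(n+d)}-b)-L_n(\beta^{(n)}-b)\Big]+O\big(\sup_l|a_l|^2\big), \tag{5}$$

where $n=t+l-2u$.

By part (a), an $h$-period difference regression converts the person-periods reallocated over the next $h$ periods into their cumulative effect on outcomes. The usual panel regression does the same with positive, declining weights on future dates.

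Part (b) with $b=0$ gives the first-order outcome response to any subsidy path, including a permanent one, in terms of flows and mover regressions. If $\beta^{(h)}$ does not vary with $h$, which can be checked, then (1) holds at every date for every such path.

## 3 Identifying Slot Effects under Other Assumptions

### 3.1 The Necessity of Logit Choice

One might hope that a different estimator would identify $\theta$ under other shock distributions. Consider a random utility model in which an individual with values $v\in\mathbb R^J$ chooses $\arg\max_j(v_j+a_j+\varepsilon_{ijt})$. The shock vectors are independent across periods and independent of type. They have a known continuous distribution, and may be correlated across treatments. Suppose the choice probabilities $p(v)$ are positive and twice continuously differentiable, with $\partial p_j/\partial v_k<0$ for $j\neq k$.

A *population* is a finitely supported distribution of types $(v,\mu)\in\mathbb R^J\times[0,1]^J$. Given type and choices, the $Y_{it}$ are independent Bernoulli variables with means $\mu_{J_{it}}$.

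**Proposition 3:** With $T=2$, the following are equivalent:

(i) $\beta=\theta$ in every population.

(ii) Any two populations with the same distribution of $(J_{i0},J_{i1},Y_{i0},Y_{i1})$ have the same $\theta$.

(iii) $p_j(v)\propto\exp(\kappa v_j+c_j)$ for some $\kappa>0$ and constants $c_j$.

In this model, if any method identifies slot effects in all populations, the mover regression does. The special role of the logit recalls Chamberlain (2010), although the parameter and the argument differ. Results for other shock distributions must therefore be approximate or add restrictions.

### 3.2 Identification without a Steady State

Both $\beta$ and $\theta$ are least squares projections of individual effects on treatment indicators. The first weights actual movers, while the second weights individuals who are indifferent between treatments. The following form of Wielandt's inequality bounds the distance between two such projections.

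**Lemma 1:** Let $Q$ and $\tilde Q$ be positive semidefinite quadratic forms with $\lambda Q\le\tilde Q\le\Lambda\lambda Q$ for some $\lambda>0$. Let $b$ and $\tilde b$ be the corresponding projections of a vector $f$ on a finite-dimensional subspace where $Q$ is positive definite. Then

$$Q(b-\tilde b)\le\frac{(\Lambda-1)^2}{4\Lambda}\,Q(f-b).$$

I now take $T=2$ and drop Assumptions PO, SS, and SO. Let $Y_{i1}^j$ be the square-integrable potential outcome at treatment $j$, given the individual's actual history.

**Assumption RU** (*Random utility*): An unobserved state $Z_i$ determines the origin $o=J_{i0}$. The individual chooses $J_{i1}=\arg\max_j\{v_j(Z_i)+a_j+\varepsilon_{ij}\}$, where the $\varepsilon_{ij}$ are i.i.d., mean zero, and independent of $Z_i$. Destinations other than $o$ may have $v_j=-\infty$. Potential outcomes satisfy

$$E[Y_{i1}^j-Y_{i0}\mid Z_i,\varepsilon_i]=\tau+g_j(Z_i)+\gamma(Z_i)\varepsilon_{ij},$$

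with $g_o(Z_i)=0$ and $0\le\gamma(Z_i)\le\bar\gamma$.

The state may contain the individual's entire history, and the functions $v$ and $g$ are unrestricted. This allows life cycles, asymmetric moving costs, outcome persistence, and selection on gains. When $\bar\gamma=0$, the outcome restriction is parallel trends in the absence of a move. When $\bar\gamma>0$, outcome shocks drive mobility and parallel trends fails.

Define

$$\|b\|^2=\frac{Var(b'\Delta D_i)}{\bar m},\qquad \sigma^2=E\big[(\Delta Y_i-\tau_S-\beta'\Delta D_i)^2\mid M_i=1\big],$$

where $\tau_S=E[\Delta Y_i\mid M_i=0]$. When shares are constant, $\|b\|$ is the root mean square of $b_{J_{i1}}-b_{J_{i0}}$ among movers. The quantity $\sigma$ is the observable residual dispersion of movers.

**Proposition 4:** Suppose Assumption RU holds with unit-scale Gumbel shocks, and $P(M_i=1\mid Z_i)\le m<1$. Then

$$\|\beta-\theta\|\le\frac{m\sigma+3\bar\gamma\,|\log(1-m)|}{2\sqrt{1-m}}.$$

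When $\bar\gamma=0$, the constant multiplying $\sigma$ is the best possible.

The error is of the order of the largest move probability, uniformly over the number of treatments and the network. With $\bar\gamma=0$, it is at most $0.12\sigma$ when $m=0.2$ and at most $0.03\sigma$ when $m=0.05$.

### 3.3 Identification without Logit Shocks

Moves may be rare because moving is costly, or because circumstances change little between periods. In both limits the logit assumption can be dropped.

**Proposition 5:**

(a) (*Large moving costs*) Suppose Assumption RU holds with $\bar\gamma=0$ and a positive, symmetric, log-concave shock density $f$. Suppose the hazard rate $H$ of $\varepsilon_{i1}-\varepsilon_{i0}$ satisfies $H(x+1)/H(x)\to1$ as $x\to\infty$. If $|v_o(Z_i)-v_k(Z_i)-c|\le B$ for all $k\ne o$, then for large $c$,

$$\|\beta-\theta\|\le\rho(c)\,\sigma,$$

where $\rho$ depends only on $(f,J,B)$ and $\rho(c)\to0$ as $c\to\infty$.

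(b) (*Small shocks*) In place of Assumption RU, let $J_{i0}=\arg\max_jU_{ij}$ and $J_{i1}=\arg\max_j(U_{ij}+\omega\eta_{ij})$. Suppose that for some constant $C$:

- $U_i$ has density $f_U$. With $\mu_j(u)=E[Y_{i0}^j\mid U_i=u]$, the functions $f_U$ and $f_U\mu_j$ are continuous and bounded in absolute value by $Ce^{-|u|/C}$.
- $\eta_i$ is square integrable, has exchangeable coordinates that are not almost surely equal, and is independent of $U_i$ and the period-0 potential outcomes jointly.
- $|Y_{i1}^j-Y_{i0}^j-\tau|\le C\omega(1+|\eta_i|)$ for all $j$.

Let $\theta$ be the period-0 slot effects for policies that add $a$ to $U_i$, and suppose the Jacobian of shares has rank $J-1$. Then $\beta\to\theta$ as $\omega\downarrow0$.

Part (a) covers normal, logistic, and Laplace shocks. Part (b) is a nonparametric Roy model with many treatments. It allows every move to be caused by a change in potential outcomes.

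### 3.4 Estimation and Testing

No new estimator is needed. With fixed $J$, i.i.d. individuals, and finite second moments, least squares with standard errors clustered by individual gives the usual inference on $\beta$. The right side of (4) is estimated from the same residuals. Inference with few movers per treatment is a separate problem, which I do not address.

The assumptions of Proposition 1 imply that flows between each pair of treatments are symmetric, and that detrended gains in one direction equal losses in the other. The second implication is the diagnostic of Card et al. (2013). Proposition 4 requires neither.

Neither result requires mean gains to sum to zero around cycles of three or more treatments. To see this, take any symmetric flows $P_{jk}$ with $P_{jj}\ge\sum_{k\ne j}P_{jk}$, and any antisymmetric array of gains. For each pair $\{j,k\}$, create a type of mass $4P_{jk}$ that has the given gain and chooses between $j$ and $k$ with equal probabilities. Let everyone else stay put. This instance of model 1 reproduces the flows and gains. A rejection of additivity is therefore not in itself evidence against $\beta=\theta$.

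## 4 Conclusions

Mover regressions combine the gains of different people along chains of treatments. That prevents them from measuring average treatment effects, but it is what evaluating a change in capacity requires. In steady-state logit models they identify the effect of such a change exactly, and when moves are rare they do so approximately in much larger classes of models.

The interpretation has limits. Slot effects do not tell a given individual where she would do best. They do not cover policies aimed at particular people, or spillovers that alter potential outcomes. The results also do not cover deterministic job ladders, in which most movers are far from indifference. For questions about the aggregate consequences of expanding some treatments and shrinking others, however, effect heterogeneity and selection on gains are not by themselves reasons to abandon the regression.

## Appendix

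I omit the subscript $i$. Expectations refer to the no-policy distribution unless written $E_a$.

### Proof of Proposition 1 and Corollary

By the Markov property, $X_0$ and $X_1$ are independent given $Z_1$. By Assumption SS they have the same conditional law, and the chain is stationary. Writing $\Delta F=F(X_1)-F(X_0)$, square-integrable functions $F$ and $w$ of the state therefore satisfy

$$Cov\big(F(X_1),w(X_1)\mid Z_1\big)=\tfrac12E[\Delta F\Delta w\mid Z_1]. \tag{6}$$

I first show that

$$E[\Delta F\,\Delta D]=0\quad\Longrightarrow\quad\big|E_a[F(X_1)]-E[F(X_1)]\big|\le\sinh^2(R/2)\,E[|\Delta F|M]. \tag{7}$$

Adding a constant to $a$ changes nothing, so take $|a_j|\le R/2$. Let $w(x)=e^{a_{j(x)}}$ and $\bar w=E[w(X_1)\mid Z_1]$. Assumption PO and (6) give

$$E_a[F(X_1)]-E[F(X_1)]=E\left[\frac{Cov(F(X_1),w(X_1)\mid Z_1)}{\bar w}\right]=\frac12E\left[\frac{\Delta F\Delta w}{\bar w}\right]. \tag{8}$$

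Since $\Delta w$ is linear in $\Delta D$, the hypothesis of (7) implies $E[\Delta F\Delta w]=0$. We may thus replace $1/\bar w$ in (8) by $1/\bar w-\cosh(R/2)$. Because $1/\bar w\in[e^{-R/2},e^{R/2}]$, this is at most $\sinh(R/2)$ in absolute value. Also $|\Delta w|\le2\sinh(R/2)M$. This proves (7).

*Part (a).* Let $r(x)=y(x)-\beta_{j(x)}$. By Assumption SO,

$$G_1(a,\beta)=E_a[r(X_1)]-E[r(X_1)].$$

By stationarity the regression intercept is $\tau_1-\tau_0$, so $E[e\mid X_0,X_1]=\Delta r$. The normal equations $E[e\,\Delta D]=0$ then give $E[\Delta r\,\Delta D]=0$. Jensen's inequality gives $E[|\Delta r|M]\le E[|e|M]$. Hence (7) implies (4).

Differentiating (8) shows that $\bar Y_1$ and $s_1$ are differentiable, with $\partial s_1/\partial a=\frac12E[\Delta D\Delta D']$ at zero. This is the Laplacian of the connected mover graph. By (4), $G_1(a,\beta)=O(|a|^2)$, so $\beta$ solves (3).

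*Part (b).* Use model 1 with $J=2$ and $Y^0=0$. A quarter of the population (type A) chooses treatment 1 with probability $\epsilon$, independently each period. Another quarter (type B) does so with probability $1-\epsilon$. The remaining half never leaves treatment 1.

Define two populations, indexed by $\pm$. Type A has $Y^1=\pm1$ and type B has $Y^1=\mp1$. The remaining individuals have permanent outcomes $Y^1\in\{-1,1\}$ with mean $\pm(1-2\epsilon)/2$.

In both populations, $Y^1$ is uniform on $\{-1,1\}$ among movers in each direction and among stayers at 1. The data distributions therefore coincide, with $\beta=0$ and $E[|e|M]=\epsilon(1-\epsilon)$. The share changes under $a=(0,R)$ coincide as well. The outcome changes are

$$\pm\tfrac14\big[\epsilon(e^R-1)-\epsilon(1-e^{-R})\big]+O(\epsilon^2)=\pm\epsilon\sinh^2(R/2)+O(\epsilon^2).$$

Any prediction errs by at least $\epsilon\sinh^2(R/2)+O(\epsilon^2)$ in one of the two populations. Let $\epsilon\to0$.

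*Corollary.* In the perturbed population,

$$\bar Y_1-\beta's_1-\tau_1=E_a[(1+\epsilon\phi)r(X_1)]=E[r(X_1)]+\epsilon E[\phi\, r(X_1)]+O(R^2+|\epsilon|R),$$

by (7) and (8). Up to a constant, $\alpha$ is the average of $Y_t-\beta'D_t$ over the two periods. Stationarity and $E[\phi]=0$ give $E[\phi\alpha]=E[\phi\,r(X_1)]$. $\square$

### Proof of Proposition 2

Let $\langle F,w\rangle=E[F(X_0)w(X_0)]$ and $KF(x)=E[F(X_1)\mid X_0=x]$. Since $X_0$ and $X_1$ are i.i.d. given $Z_1$,

$$\langle F,Kw\rangle=E\big[E[F(X_1)\mid Z_1]\,E[w(X_1)\mid Z_1]\big].$$

Thus $K$ is self-adjoint with spectrum in $[0,1]$, and

$$E[\Delta_hF\,\Delta_hw]=2\langle F,(I-K^h)w\rangle. \tag{9}$$

*Part (a).* For coefficients $b$, put $r=y-b_{j(\cdot)}$. The policy changes only the draw of $X_1$, so

$$G_t(a,b)=E_a[(K^{t-1}r)(X_1)]-E[(K^{t-1}r)(X_1)].$$

Let $F_h=\sum_{t=1}^hK^{t-1}r$. Then $(I-K)F_h=(I-K^h)r$, and (9) gives

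$$E[\Delta F_h\,\Delta D]=E[\Delta_hr\,\Delta_hD]. \tag{10}$$

At $b=\beta^{(h)}$ the right side vanishes by the normal equations, so (7) applies to $F_h$. For $x\in[0,1]$,

$$(1+x+\dots+x^{h-1})^2(1-x)\le h(1-x^h).$$

The spectral theorem, (9), and Jensen's inequality then give

$$E[(\Delta F_h)^2]\le hE[(\Delta_hr)^2]\le hE[(e^{(h)})^2].$$

The first claim follows by applying Cauchy–Schwarz to $E[|\Delta F_h|M]$.

The $T$-period coefficients minimize $\sum_{u<t}Var(Y_t-Y_u-b'(D_t-D_u))$. By stationarity their normal equations are $\sum_{h=1}^{T-1}(T-h)E[\Delta_hr\,\Delta_hD]=0$. By (10), implication (7) applies to

$$\sum_{h=1}^{T-1}(T-h)F_h=\frac12\sum_{t=1}^{T-1}(T-t)(T-t+1)K^{t-1}r,$$

which gives the second claim.

*Part (b).* In model 3, now let $Z_u=X_{u-1}$ and let $K$ be the one-decision operator. It is self-adjoint because flows are symmetric within type, so (9) still holds. In all three models,

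$$E\big[Cov(F(X_u),w(X_u)\mid Z_u)\big]=\langle F,(I-K^d)w\rangle. \tag{11}$$

For $d=1$ this follows from (6) and (9). For $d=2$ the left side is $\langle F,w\rangle-\langle KF,Kw\rangle$.

Regard $a_l$ as a function of the state through $j(x)$, and let $A=\sup_{l,x}|a_l(x)|$. Let $W_u(x)$ be the change in the period-$u$ choice-specific value. Subtracting the logit Bellman equations with and without subsidies gives

$$W_u(x)=a_u(x)+\delta E\Big[\log E\big[e^{W_{u+1}(X_{u+1})}\mid Z_{u+1}\big]\;\Big|\;X_u=x\Big].$$

This is a contraction on bounded sequences, and its solution satisfies $|W_u|\le A/(1-\delta)$. For bounded $W$ we have $0\le\log E[e^W]-E[W]\le\sup|W|^2/2$. Hence, uniformly,

$$W_u=\sum_{l\ge u}\delta^{l-u}K^{l-u}a_l+O(A^2).$$

The likelihood ratio of the path through period $t$ is

$$\prod_{u=1}^t\frac{e^{W_u(X_u)}}{E[e^{W_u(X_u)}\mid Z_u]}=1+\sum_{u=1}^t\big(W_u(X_u)-E[W_u(X_u)\mid Z_u]\big)+O(A^2),$$

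again uniformly. Multiply by $r(X_t)$ and take expectations. The Markov property and (11) yield

$$G_t(a,b)=\sum_{u=1}^t\sum_{l\ge u}\delta^{l-u}\big\langle r,(K^n-K^{n+d})a_l\big\rangle+O(A^2).$$

By (9) and the normal equations, $2\langle r,(I-K^h)a_l\rangle=a_l'L_h(\beta^{(h)}-b)$. Substituting gives (5). $\square$

### Proof of Proposition 3

Statement (iii) implies (i) by Proposition 1, applied to the policy $\kappa a$. Statement (i) implies (ii) because $\beta$ is a function of the data distribution.

Assume (ii), and let $q_{jk}=-\partial p_j/\partial v_k>0$ for $j\ne k$. Since $p$ is the gradient of $E[\max_j(v_j+\varepsilon_j)-\max_j\varepsilon_j]$, we have $q_{jk}=q_{kj}$. The Jacobian of $p$ is the Laplacian with these weights, and has rank $J-1$. The range of $p$ therefore contains an open subset of the simplex.

I claim that the function $q_{jk}$ lies in the span of $p_jp_0,\dots,p_jp_{J-1}$. If not, linear algebra provides points $v^1,\dots,v^N$ and numbers $|g_n|\le1/2$ with

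$$\sum_ng_np_j(v^n)p_l(v^n)=0\ \text{ for all }l,\qquad\sum_ng_nq_{jk}(v^n)\ne0.$$

Form two populations that are uniform on these points, with $\mu_j=\frac12\pm g_n$ at $v^n$ and $\mu_l=\frac12$ for $l\ne j$.

The probability of each value of $(J_0,J_1,Y_0,Y_1)$ is a polynomial of degree at most two in $\pm g$. Its linear term is zero or a multiple of some $\sum_ng_np_j(v^n)p_l(v^n)$, and so vanishes. Its quadratic term does not depend on the sign. The two populations thus generate the same data. They also have the same Jacobian of shares. But $\partial\bar Y_1/\partial a_k=\mp N^{-1}\sum_ng_nq_{jk}(v^n)$ differs between them, so $\theta$ differs. This contradicts (ii).

Hence $q_{jk}=p_j\ell_{jk}(p)$ for a linear form $\ell_{jk}$. The homogeneous quadratics $p_j\ell_{jk}(p)$ and $p_k\ell_{kj}(p)$ agree on an open subset of the simplex, so they are identical. It follows that $q_{jk}=\kappa_{jk}p_jp_k$, with $\kappa_{jk}=\kappa_{kj}>0$.

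For distinct $j,k,l$, equality of the mixed partials $\partial q_{jk}/\partial v_l=\partial q_{jl}/\partial v_k$ now gives

$$\kappa_{jk}(\kappa_{jl}+\kappa_{kl})=\kappa_{jl}(\kappa_{jk}+\kappa_{kl}).$$

Thus $\kappa_{jk}=\kappa_{jl}$, and all these constants equal a single $\kappa$. This is also trivially true when $J=2$. Then $\partial\log p_j/\partial v_k=\kappa(\mathbf 1[j=k]-p_k)$ for all $j$ and $k$. So $\log(p_j/p_0)-\kappa(v_j-v_0)$ is constant, which is (iii). $\square$

### Proof of Lemma 1

Rescale so that $\lambda=1$. Let $r=f-b$ and $z=\tilde b-b$. In terms of the associated bilinear forms, the projection conditions give $Q(r,z)=0$ and $\tilde Q(r,z)=\tilde Q(z)$. If $Q(r)=0$, these force $z=0$. So assume that $Q(r)$ and $Q(z)$ are positive.

In the $Q$-orthonormal basis $z/\sqrt{Q(z)},\ r/\sqrt{Q(r)}$ of their span, $\tilde Q$ is a symmetric matrix $A$ with eigenvalues in $[1,\Lambda]$. It satisfies $A_{12}=A_{11}\sqrt{Q(z)/Q(r)}$. The matrix $(A-I)(\Lambda I-A)$ is positive semidefinite, and its first diagonal entry is $(A_{11}-1)(\Lambda-A_{11})-A_{12}^2$. Therefore

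$$\frac{Q(z)}{Q(r)}\le\frac{(A_{11}-1)(\Lambda-A_{11})}{A_{11}^2}\le\frac{(\Lambda-1)^2}{4\Lambda},$$

where the middle expression is maximized at $A_{11}=2\Lambda/(\Lambda+1)$. $\square$

### Proof of Proposition 4

Let $p_j(a)$ be the choice probabilities given $Z$. At $a=0$ their Jacobian is $S=\operatorname{diag}(p)-pp'$. Mean-zero Gumbel shocks satisfy $E_a[\varepsilon_j\mid Z,J_1=j]=-\log p_j(a)$, so

$$\bar Y_1(a)=E[Y_0]+\tau+E\Big[\sum_jp_j(a)\big(g_j-\gamma\log p_j(a)\big)\Big].$$

Define $\tilde g_j=g_j-\gamma\log(p_j/p_o)$ when $p_j>0$, and $\tilde g_j=0$ otherwise. Define $\zeta=-\gamma\log p_o$. Then $\tilde g_o=0$ and $0\le\zeta\le\bar\zeta:=\bar\gamma|\log(1-m)|$. Since $S\mathbf 1=0$,

$$\frac{\partial\bar Y_1}{\partial a}=E[S\tilde g],\qquad\frac{\partial s_1}{\partial a}=E[S],\qquad E[\Delta Y\mid Z,J_1]=\tau+\tilde g_{J_1}+\zeta. \tag{12}$$

Consider functions $u(Z)\in\mathbb R^J$ with $u_o=0$ and $E[u_{J_1}^2]<\infty$. Identify a coefficient vector $b$ with the function $(b_j-b_o)_j$. Put

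$$Q(u)=Var(u_{J_1}),\qquad \tilde Q(u)=E[u'Su]=E[Var(u_{J_1}\mid Z)].$$

The variable $u_{J_1}$ vanishes for stayers, so Cauchy–Schwarz gives $E[u_{J_1}\mid Z]^2\le mE[u_{J_1}^2\mid Z]$. Hence $(1-m)Q\le\tilde Q\le Q$.

By (12), $\theta$ is the $\tilde Q$-projection of $\tilde g$ on the coefficient vectors. Also $\beta=\beta^g+\beta^\zeta$, where $\beta^g$ is the $Q$-projection of $\tilde g$ and $\beta^\zeta$ is the slope from regressing $\zeta$ on a constant and $\Delta D$.

Both $\zeta$ and $\tau_S-\tau$ lie in $[0,\bar\zeta]$. By (12) and the inequalities of Jensen and Minkowski,

$$Q(\tilde g-\beta^g)\le E\big[(\tilde g_{J_1}-\beta'\Delta D)^2M\big]\le\bar m(\sigma+\bar\zeta)^2.$$

Lemma 1 with $\Lambda=1/(1-m)$ then gives

$$\|\beta^g-\theta\|\le\frac{m(\sigma+\bar\zeta)}{2\sqrt{1-m}}.$$

Next,

$$Q(\beta^\zeta)=E\big[(\zeta-E\zeta)\,\beta^{\zeta\prime}\Delta D\big]\le\bar\zeta\sqrt{\bar m\,E[(\beta^{\zeta\prime}\Delta D)^2]}\le\bar\zeta\sqrt{\frac{\bar m\,Q(\beta^\zeta)}{1-m}}.$$

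So $\|\beta^\zeta\|\le\bar\zeta/\sqrt{1-m}$. The triangle inequality and $m+2\le3$ give the bound.

For sharpness, take $J=2$, $\gamma=0$, and origins that are equally likely and independent of type. Type A moves with probability $m$ and has permanent potential outcomes $(0,1)$. Type B moves with probability $\epsilon$ and has potential outcomes $(0,0)$. Choose the masses so that a fraction $q=1/(2-m)$ of movers are of type A. Then $\beta_1=q$, $\sigma^2=q(1-q)$, and $\|b\|=|b_1|$. As $\epsilon\to0$, we have $\theta_1\to q(1-m)/(1-qm)$, and so

$$\frac{\|\beta-\theta\|}{\sigma}\to\frac{m\sqrt{q(1-q)}}{1-qm}=\frac{m}{2\sqrt{1-m}}.\qquad\square$$

### Proof of Proposition 5

*Part (a).* Let $\varphi$ and $\bar\Phi$ be the density and survival function of $\varepsilon_k-\varepsilon_o$. The density $\varphi$ is log-concave, so $H=\varphi/\bar\Phi$ is positive and nondecreasing. Let $P_x$ and $E_x$ condition on $\varepsilon_k-\varepsilon_o=x$.

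Under $P_x$, the density of $\varepsilon_k$ is proportional to $\psi(z)=f(z)f(x-z)$. This function is log-concave and symmetric about $x/2$, so it is nondecreasing below $x/2$. For $z\le0<x$ it satisfies $\psi(z)\le\psi(0)f(z)/f(0)$. For $0\le N<x/2$ it follows that

$$P_x(\varepsilon_k\le N)\le\frac{N+1/(2f(0))}{x-2N}.$$

Thus $\varepsilon_k\to\infty$ in $P_x$-probability as $x\to\infty$.

Fix $Z$ and let $x_k=v_o-v_k$. Let $F$ be the distribution function of the shocks, and define

$$A_k(x)=E_x\Big[\prod_{l\ne o,k}F(\varepsilon_k+v_k-v_l)\Big].$$

The Jacobian $S$ of the choice probabilities is the Laplacian with weights

$$q_{jk}=\int f(z-v_j)f(z-v_k)\prod_{l\ne j,k}F(z-v_l)\,dz.$$

For distinct $k,l\ne o$,

$$p_k=\int_{x_k}^\infty\varphi(x)A_k(x)\,dx,\qquad q_{ok}=\varphi(x_k)A_k(x_k),\qquad q_{kl}\le\int_{x_k}^\infty\varphi(x)E_x[f(\varepsilon_k+v_k-v_l)]\,dx.$$

We have $|v_k-v_l|\le2B$, and $f$ is bounded and vanishes at infinity. As $c\to\infty$, therefore, $A_k(x)\to1$ and $E_x[f(\varepsilon_k+v_k-v_l)]\to0$, uniformly in $Z$ and $x\ge c-B$. The hazard condition and monotonicity give $H(x_k)/H(c)\to1$ uniformly, and $H(c)$ is bounded away from zero. Hence

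$$q_{ok}=H(c)p_k(1+o(1)),\qquad q_{kl}=o(1)H(c)p_k.$$

For $u$ with $u_o=0$, the inequality $(u_k-u_l)^2\le2u_k^2+2u_l^2$ now gives

$$E[u'Su]=H(c)(1+o(1))E[u_{J_1}^2].$$

Moreover $(1-\bar m)E[u_{J_1}^2]\le Var(u_{J_1})\le E[u_{J_1}^2]$, and $\bar m\le J\bar\Phi(c-B)\to0$.

The forms $Q(u)=Var(u_{J_1})$ and $\tilde Q(u)=E[u'Su]$ thus satisfy Lemma 1 with $\Lambda\to1$, at a rate depending only on $(f,J,B)$. Since $\gamma=0$, the vectors $\beta$ and $\theta$ are the $Q$- and $\tilde Q$-projections of $g$, and $Q(g-\beta)\le\bar m\sigma^2$. The claim follows.

*Part (b).* Let $\psi$ be a linear combination of $f_U$ and the $f_U\mu_l$. For $j\ne k$ define

$$\Psi_{jk}(a;\psi)=\int\psi(u)\,\mathbf 1[\arg\max u=j,\ \arg\max(u+a)=k]\,du.$$

The integrand vanishes unless $0<u_j-u_k<a_k-a_j$. Substituting $u_k=u_j-z(a_k-a_j)$ gives

$$\Psi_{jk}(a;\psi)=(a_k-a_j)_+\int_0^1\!\!\int\psi(u)\,\mathbf 1[u_l<u_j,\ u_l+a_l<u_k+a_k\ \ \forall l\ne j,k]\,du_{-k}\,dz.$$

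By the exponential bound, the double integral is bounded uniformly in $a$. By continuity and dominated convergence, it tends as $a\to0$ to

$$I_{jk}(\psi)=\int\psi(u)\big|_{u_k=u_j}\,\mathbf 1[u_l<u_j\ \ \forall l\ne j,k]\,du_{-k}=I_{kj}(\psi).$$

With $\iota_j$ the $j$th unit vector, define

$$S=\sum_{j<k}I_{jk}(f_U)(\iota_k-\iota_j)(\iota_k-\iota_j)',\qquad \nu=\sum_{j<k}I_{jk}\big(f_U(\mu_k-\mu_j)\big)(\iota_k-\iota_j).$$

Sum over ordered pairs and use $x_+-(-x)_+=x$. A policy $a$ then changes period-0 shares by $Sa+o(|a|)$ and the mean outcome by $\nu'a+o(|a|)$. Hence $S\theta=\nu$.

Now condition on $\eta$ and apply the same formula with $a=\omega\eta$. By exchangeability, $E[(\eta_k-\eta_j)_+]$ equals a constant $\kappa>0$ for all $j\ne k$. Dominated convergence gives

$$\omega^{-1}E[\Delta D\Delta D']\to2\kappa S,\qquad\omega^{-1}E\big[\Delta D\,(Y_0^{J_1}-Y_0^{J_0})\big]\to2\kappa\nu.$$

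The difference between $\Delta Y-\tau$ and $Y_0^{J_1}-Y_0^{J_0}$ is at most $C\omega(1+|\eta|)$ in absolute value. Since $P(M=1\mid\eta)=O(\omega|\eta|)$, it contributes $O(\omega^2)$ to $E[\Delta D(\Delta Y-\tau)]$. Both $E[\Delta D]$ and $E[\Delta Y-\tau]$ are $O(\omega)$, so centering also contributes $O(\omega^2)$.

Divided by $2\kappa\omega$, the normal equations for $\beta$ therefore converge to $S\beta=\nu$. Since $S\mathbf 1=0$ and $S$ has rank $J-1$, the normalization $\beta_0=\theta_0=0$ gives $\beta\to\theta$. $\square$
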